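\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\RP{{\mathbb{RP}}}
\def\del{{\partial}}
\def\la{{\langle}}
\def\ra{{\rangle}}

\begin{document}

\title{Alternating links, rational balls, and antipodal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greene and Owens conjectured that the branched double cover of an alternating link bounds a rational homology ball whenever its Goeritz lattice is cubiquitous. We show that a prime alternating link with a cubiquitous lattice either exhibits one of two explicit numerical coincidences in a Tait graph, or else is a mutant of a link invariant under the antipodal map. This proves the conjecture for all connected sums of links that avoid the coincidences, and it determines the subgroup of the rational homology cobordism group that their covers generate. The argument rests on a count that plays the two Goeritz lattices against one another. The general case of the conjecture is not settled here.
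\end{abstract}

\maketitle

\section{Introduction}

Can one tell from an alternating diagram of a link $L$ whether its branched double cover $\Sigma(L)$ bounds a smooth rational homology ball? The question is a case of a problem of Casson \cite[Problem 4.5]{kirby}. It bears directly on knot concordance, since the branched double cover of a slice knot bounds such a ball.

Lisca answered the question for two-bridge links and their connected sums \cite{lisca1,lisca2}. For a general non-split alternating link, Donaldson's theorem \cite{donaldson} and the Heegaard Floer correction terms \cite{ozsz} combine to give a necessary condition. Let $\Lambda(L)$ denote the lattice of integer flows on the black Tait graph of a reduced alternating diagram of $L$. A lattice is {\em cubiquitous} if it embeds in some Euclidean lattice $\Z^m$ so that its image meets every cube $x+\{0,1\}^m$, $x \in \Z^m$. If $\Sigma(L)$ bounds a rational ball, then $\Lambda(L)$ is cubiquitous \cite{gj}, \cite[Theorem 1]{go}. Greene and Owens proposed that nothing more is required.

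\begin{conj}[Conjecture 2, \cite{go}]\label{conj: go}
If $\Lambda(L)$ is cubiquitous, then $\Sigma(L)$ bounds a rational homology ball.
\end{conj}

\subsection{Results.}

We begin with some terminology. Call an alternating diagram {\em prime} if its Tait graphs are connected, have at least two edges, and have no loop or cut vertex. By Menasco's theorem \cite{menasco}, these are the reduced alternating diagrams of the prime, non-split, non-trivial alternating links.

A {\em charge} on a connected graph $G$ is an integer-valued function $a$ on its vertices that sums to zero. Its {\em energy} is $a^T \Gamma^{-1} a$, where $\Gamma$ is the Laplacian of $G$ and one vertex is omitted from both $\Gamma$ and $a$. When $G$ is a Tait graph, $\Gamma$ is a Goeritz matrix. Write $1_v$ for the indicator function of a vertex $v$.

\begin{defin}\label{d: resonant}
A {\em dipole} is a charge $1_v-1_w$ with $v \ne w$. A {\em claw} is a charge $\pm(1_v+1_z-1_w-1_{w'})$, where the four vertices are distinct and $v$ is adjacent to both $w$ and $w'$. A {\em unit} dipole or claw is one of energy $1$.

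A prime alternating diagram is {\em resonant} if one of its two Tait graphs carries a unit dipole or a unit claw. A link is {\em nonresonant} if it has a prime alternating diagram that is not resonant.
\end{defin}

\noindent Thus, a unit dipole is a pair of vertices at effective resistance exactly one. Resonance can be tested in polynomial time by inverting the two Goeritz matrices. The mirror of a nonresonant diagram is nonresonant.

Call a prime alternating diagram on the round sphere {\em antipodal} if the antipodal map preserves its underlying projection and exchanges the black regions with the white ones. The link it presents can be made invariant under the map $x \mapsto -x$ of $\R^3$ (Lemma \ref{l: invariant}). If this link is a knot, then it is strongly positive amphichiral.

Our first result applies to every prime alternating link.

\begin{thm}\label{t: trichotomy}
Let $D$ be a prime alternating diagram of $L$ with Tait graphs $G$ and $G^*$, and suppose that $\Lambda(L)$ is cubiquitous. Then at least one of the following holds:
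\begin{enumerate}
\item $G$ or $G^*$ carries a unit dipole;
\item both $G$ and $G^*$ carry unit claws; or
\item $D$ is a mutant of an antipodal diagram.
\end{enumerate}
Moreover, if one of the Tait graphs has $d$ more vertices than the other, then it contains at least $d$ pairs of vertices at effective resistance one.
\end{thm}

\noindent In the third case we construct a rational ball. This leads to a complete answer to the opening question for sums of nonresonant links.

\begin{thm}\label{t: sums}
Let $D_1,\dots,D_k$ be prime alternating diagrams, none of them resonant, and let $L$ be a connected sum of the links they present. The following are equivalent:
\begin{enumerate}
\item $\Sigma(L)$ bounds a rational homology ball;
\item $\Lambda(L)$ is cubiquitous;
\item the lattices of $L$ and of its mirror both embed with finite index in Euclidean lattices;
\item there is an involution $\pi$ of $\{1,\dots,k\}$ such that $D_{\pi(i)}$ is a mutant of the mirror of $D_i$ whenever $\pi(i) \ne i$, and $D_i$ is a mutant of an antipodal diagram whenever $\pi(i)=i$.
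\end{enumerate}
In particular, Conjecture \ref{conj: go} holds for $L$.
\end{thm}

\noindent It follows that the covers of nonresonant links satisfy no relations in the rational homology cobordism group $\Theta^3_\Q$ beyond those due to symmetry and mutation. To state this precisely, choose one nonresonant link from each class under mutation and mirroring, discard those that have a mutant with an antipodal diagram, and let $\mathcal N$ denote the set that remains.

\begin{cor}\label{c: group}
The subgroup of $\Theta^3_\Q$ generated by the branched double covers of nonresonant links is the direct sum of the cyclic groups generated by $\Sigma(L)$, $L \in \mathcal N$. The class of $\Sigma(L)$ has order two if $L$ is a mutant of its mirror, and it has infinite order otherwise.
\end{cor}

\begin{cor}\label{c: concordance}
A nonresonant slice knot is a mutant of a strongly positive amphichiral knot. A family of nonresonant knots is linearly independent in the smooth concordance group, provided that no member is a mutant of its own mirror, of another member, or of the mirror of another member.
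\end{cor}

\subsection{Overview and organization.}

Suppose that $D$ has $c$ crossings and that $\Lambda(L)$ is cubiquitous. The ranks of the two Goeritz lattices of $D$ sum to $c$. The first step is to show that both lattices embed with finite index in Euclidean lattices (Proposition \ref{p: both}). This is where cubiquity, which encodes the vanishing of correction terms, enters the proof.

The two embeddings supply $c$ coordinate vectors in all. Each determines a charge of energy one on a Tait graph, and we define its {\em weight} to be the sum of the squares of the values of this charge. The key observation is that the weights total $4c$. A non-zero charge has weight at least four unless it is a dipole. Consequently, in the absence of unit dipoles, every coordinate has weight exactly four.

Next, we assign each crossing to a coordinate of one of the embeddings. There are twice as many crossings as coordinates, and in the absence of unit claws no coordinate receives more than two. Thus, the coordinates pair off the crossings. The pairing turns out to exchange cuts and flows, and from it we build a new planar embedding of the Tait graph in which it becomes the antipodal map.

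Section \ref{s: topology} constructs a rational ball from an antipodal diagram, and Section \ref{s: lattices} contains the lattice theory. Section \ref{s: count} carries out the count, and Section \ref{s: symmetry} converts its outcome into a symmetry. Section \ref{s: examples} gives examples, including infinitely many nonresonant links whose covers bound. Section \ref{s: proofs} assembles the proofs of the results stated above.

\subsection{Related progress.}

Greene and Owens proved Conjecture \ref{conj: go} when the determinant of $\Lambda(L)$ equals $4^{\operatorname{rk} \Lambda(L)}$, the largest value that cubiquity allows \cite[Theorem 3]{go}. Lisca's work gives it for sums of two-bridge links, and Simone studied the existence of rational balls for branched double covers of $3$-braid closures \cite{simone}. Theorem \ref{t: sums} places no bound on bridge number or braid index and no condition on the size of the determinant. On the other hand, it does not subsume these results, whose examples are typically resonant.

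Condition (3) of Theorem \ref{t: sums} is what Owens and Swenton call {\em bifactorizability} \cite{os}. It drives their algorithm for finding ribbon disks, which searches for short bands in a diagram. Theorem \ref{t: trichotomy} is in a similar spirit, as it locates a feature supported on at most four regions unless the diagram has a global symmetry. Symmetry was already known to produce rational balls for the closures of $(\sigma_1\sigma_2^{-1})^n$ with $n$ odd; see \cite{ammmps} and \cite[Section 7]{go}.

Several of our tools have precedents. Summing the norms of the vertex classes in a single embedding is a device used by Lisca \cite{lisca1} and, for special alternating links, by McCoy and Park \cite{mp}. The rational balls of Section \ref{s: topology} adapt a construction of Kawauchi \cite{kawauchi}. The relation between antipodally self-dual maps and symmetric links has been studied by Montejano, Ram\'irez Alfons\'in, and Rasskin \cite{mrr}.

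\subsection{The resonant case.}

We do not prove Conjecture \ref{conj: go} for resonant diagrams in general, and this is a genuine restriction. For example, one Tait graph of the ribbon knot $6_1$ is a $5$-cycle with one edge doubled. Two of its vertices divide it into arcs of resistance $3$ and $3/2$, so they form a unit dipole. Resonance can also have a local cause, since two vertices of degree two with the same pair of neighbors always form a unit dipole. One would like to use a unit dipole or claw to simplify the link by a band move and then argue by induction. However, Theorem \ref{t: trichotomy} does not assert that the regions involved lie near one another in the diagram, and we have not been able to complete such an induction.

\section{Topological preliminaries}\label{s: topology}

We work in the smooth category. Color the regions of a connected alternating diagram $D$ so that every crossing has the same incidence with the coloring, following the convention of \cite{go}. Let $G$ denote the black Tait graph and $G^*$ the white one, which is its planar dual. Mirroring $D$ exchanges their roles. We use the following result of Greene.

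\begin{thm}[\cite{greene}]\label{t: mutation}
Let $D$ and $D'$ be connected, reduced alternating diagrams of links $L$ and $L'$. The following are equivalent: $\Lambda(L) \cong \Lambda(L')$; the diagrams $D$ and $D'$ are mutants; the links $L$ and $L'$ are mutants; and $\Sigma(L) \cong \Sigma(L')$ as oriented manifolds.
\end{thm}

\noindent In particular, changing the planar embedding of the black Tait graph changes $D$ by mutation.

Let $\alpha$ denote the involution $x \mapsto -x$ of $S^3=\R^3 \cup \{\infty\}$. It reverses orientation, and its fixed points are $0$ and $\infty$.

\begin{lem}\label{l: invariant}
A link with an antipodal diagram is isotopic to an $\alpha$-invariant link that avoids $0$ and $\infty$.
\end{lem}

\begin{proof}
Draw the diagram on the unit sphere, and push the overstrands outward and the understrands inward. The coloring determines the overstrand at each crossing, by a rule that specifies the color it first sweeps out as it turns counterclockwise. The antipodal map exchanges the colors and reverses the orientation of the sphere, so it respects this rule. Hence it carries overstrands to overstrands, and we can make the pushes symmetrically.
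\end{proof}

\begin{prop}\label{p: ball}
If $L$ has an antipodal diagram, then $\Sigma(L)$ bounds a rational homology ball.
\end{prop}

\begin{proof}
The manifold $Y=\Sigma(L)$ is a rational homology sphere, since the diagram is connected and alternating. Position $L$ as in Lemma \ref{l: invariant}. The map $\alpha$ carries meridians of $L$ to meridians, so it lifts to the double cover of $S^3-L$. Using an invariant tubular neighborhood of $L$ on which $\alpha$ acts by a bundle isometry, we extend its lifts smoothly over $Y$.

One of the two lifts, call it $\varphi$, fixes both preimages of $0$. Its square is a lift of the identity with a fixed point off the branch set, so $\varphi$ is an involution. It reverses orientation. Its fixed points are the two preimages of $0$, together with both or neither of the preimages of $\infty$. Thus, they are even in number, say $2r$, and the derivative of $\varphi$ is $-I$ at each.

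The involution $(y,t) \mapsto (\varphi(y),-t)$ of $Y \times [-1,1]$ preserves orientation, exchanges the boundary components, and has $2r$ isolated fixed points. Remove an invariant open ball around each and take the quotient. The result is a compact, oriented $4$-manifold $W_0$ whose boundary consists of $Y$ and $2r$ copies of $\RP^3$. Its double cover has vanishing rational homology in degrees one and two, so the same holds for $W_0$.

Join the copies of $\RP^3$ in pairs by disjoint arcs in $W_0$, and remove neighborhoods of these arcs to obtain $W_1$. Its boundary consists of $Y$ and $r$ copies of $\RP^3 \# \RP^3$. We recover $W_0$ from $W_1$ by attaching $3$-handles along separating spheres in the boundary, so $H_1(W_1;\Q)=H_2(W_1;\Q)=0$ as well. Since $\RP^3 \cong -\RP^3$, each copy of $\RP^3 \# \RP^3$ bounds the rational ball $(\RP^3 - \mathring B^3) \times [0,1]$. Glue in these balls to obtain $W$ with $\del W=Y$. The Mayer--Vietoris sequence gives $H_1(W;\Q)=H_2(W;\Q)=0$. Finally, $H_3(W;\Q) \cong H^1(W,Y;\Q)=0$, because $Y$ is connected and $H^1(W;\Q)=0$.
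\end{proof}

\section{Lattices}\label{s: lattices}

\subsection{Generalities.}

A {\em lattice} $\Lambda$ is a finitely generated free abelian group with a positive definite, integer-valued, symmetric pairing $\la \, , \ra$. We write $|x|^2=\la x,x \ra$ and denote the dual lattice by $\Lambda^*$. An element $\chi \in \Lambda^*$ is {\em characteristic} if $\la \chi,x \ra \equiv |x|^2 \pmod 2$ for all $x \in \Lambda$. The characteristic elements of $\Z^n$ are the vectors whose coordinates are all odd, so each has norm at least $n$. Elkies proved the converse.

\begin{thm}[\cite{elkies}]\label{t: elkies}
If every characteristic element $\chi$ of a unimodular lattice of rank $n$ satisfies $|\chi|^2 \geq n$, then the lattice is isomorphic to $\Z^n$.
\end{thm}

\subsection{Cuts and flows.}\label{ss: cuts}

Let $G$ be the disjoint union of the black Tait graphs $G_1,\dots,G_k$ of some prime alternating diagrams, and let $G^*$ be the disjoint union of their duals. Neither graph has a loop or a bridge. Orient the edge set $E$ of $G$, and let $\Z^E$ denote the Euclidean lattice with orthonormal basis $E$. For a vertex $v$, let $\delta v \in \Z^E$ be the sum of the edges entering $v$ minus the sum of those leaving it. Then
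\begin{equation}\label{e: gram}
|\delta v|^2=\deg(v) \quad \text{and} \quad \la \delta v,\delta w \ra=-\mu(v,w) \ \text{ for } v \ne w,
\end{equation}
where $\mu(v,w)$ is the number of edges joining $v$ and $w$.

The {\em cut lattice} $C=C(G)$ is spanned by the elements $\delta v$, and the {\em flow lattice} $F=F(G)$ is its orthogonal complement in $\Z^E$. Denote their ranks by $n$ and $m$, so that $n+m=|E|$. We recall some standard facts; see \cite{greene}.
\begin{itemize}
\item Both $C$ and $F$ are primitive in $\Z^E$. The orthogonal projections $x \mapsto x_C$ and $x \mapsto x_F$ carry $\Z^E$ onto $C^*$ and $F^*$, and they induce isomorphisms
\begin{equation}\label{e: glue}
C^*/C \cong \Z^E/(C \oplus F) \cong F^*/F.
\end{equation}
\item The minimal supports of non-zero elements of $F$ are the cycles of $G$. The minimal supports of non-zero elements of $C$ are the {\em bonds}, or minimal edge cuts.
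\item Identifying each edge with its suitably oriented dual gives $C(G^*)=F$ and $F(G^*)=C$.
\end{itemize}
If $L$ is a connected sum of the corresponding links, then $F \cong \Lambda(L)$, and $C$ is the lattice of the mirror of $L$.

For $x \in \R^E$, define a function $\del x$ on the vertices by $\del x(v)=\la x,\delta v \ra$. It sums to zero over each component of $G$, and $\del x=\del (x_C)$. The map $\del$ is injective on $C \otimes \R$, and it is integer-valued precisely on $C^*$ there. When $G$ is connected, the elements $\delta v$ with one omitted form a basis of $C$ with Gram matrix $\Gamma$. Thus, for $x \in C^*$, the energy of the charge $\del x$ equals $|x|^2$. The same holds for general $G$ when $\del x$ is supported in a single component.

\subsection{Cubiquity.}

The next result transfers information from $F$ to $C$. Its proof is a lattice counterpart to the fact that correction terms change sign with orientation (cf. \cite{greene}).

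\begin{prop}\label{p: both}
If $F$ is cubiquitous, then $F$ embeds in $\Z^m$ and $C$ embeds in $\Z^n$.
\end{prop}

\begin{proof}
Every coset of a cubiquitous sublattice meets the unit cube, so the sublattice has finite index. Thus, we may regard $F$ as a cubiquitous sublattice of a lattice $M \cong \Z^m$ with $F \subset M \subset F^*$. Set
\[ N=\{ x \in \Z^E \mid x_F \in M \} \quad \text{and} \quad M'=\{ x_C \mid x \in N \}. \]
The pairing on $M'$ is integer-valued, because $\la x_C,y_C \ra=\la x,y \ra-\la x_F,y_F \ra$. By \eqref{e: glue}, $C$ and $F$ have the same determinant, and $[M':C]=[M:F]$. Hence $M'$ is a unimodular lattice of rank $n$ containing $C$.

Let $\chi'$ be a characteristic element of $M'$, and let $\mathbf 1 \in \Z^E$ denote the sum of all the edges. Both $\chi'$ and $\mathbf 1_C$ are characteristic for $C$, so they differ by an element of $2C^*$. Since $\Z^E$ projects onto $C^*$, there is a characteristic element $\chi$ of $\Z^E$ with $\chi_C=\chi'$. For $x \in N$, we have
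\[ \la \chi_F,x_F \ra=\la \chi,x \ra-\la \chi',x_C \ra \equiv |x|^2-|x_C|^2=|x_F|^2 \pmod 2. \]
Every element of $M$ takes the form $x_F$ with $x \in N$, so $\chi_F$ is characteristic for $M$. In other words, its coordinates in $M \cong \Z^m$ are all odd.

By cubiquity, there is an element $y \in F$ in the unit cube centered at $\chi_F/2$. Every coordinate of $\chi_F-2y$ is then $\pm 1$. As $\chi-2y$ is characteristic in $\Z^E$, we obtain
\[ n+m \leq |\chi-2y|^2=|\chi'|^2+|\chi_F-2y|^2=|\chi'|^2+m. \]
Therefore $|\chi'|^2 \geq n$, and $M' \cong \Z^n$ by Theorem \ref{t: elkies}.
\end{proof}

\section{Comparing the two embeddings}\label{s: count}

Keep the notation of Subsection \ref{ss: cuts}, and assume throughout this section that $C$ embeds in $\Z^n$ and $F$ embeds in $\Z^m$. The coordinate vectors then give orthonormal bases
\[ x_1,\dots,x_n \in C^* \quad \text{and} \quad y_1,\dots,y_m \in F^* \]
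for $C \otimes \R$ and $F \otimes \R$. By a unit dipole or claw on $G$, we mean one on some component of $G$.

\subsection{Weights.}

Define the {\em weight} of $x \in C^*$ to be
\[ \operatorname{wt}(x)=\sum_v \del x(v)^2, \]
where $v$ ranges over the vertices of $G$. Define the weight of an element of $F^*$ in the same way, using the vertices of $G^*$.

\begin{lem}\label{l: trace}
We have
\[ \sum_{j=1}^n \operatorname{wt}(x_j)=2|E|=\sum_{j=1}^m \operatorname{wt}(y_j). \]
Each term is even and positive, and a term equal to $2$ comes from a unit dipole.
\end{lem}

\begin{proof}
Since the $x_j$ form an orthonormal basis for $C \otimes \R$, equation \eqref{e: gram} gives
\[ \sum_j \operatorname{wt}(x_j)=\sum_v \sum_j \la x_j,\delta v \ra^2=\sum_v \deg(v)=2|E|. \]
The function $\del x_j$ is non-zero and integer-valued, and it sums to zero over each component. Hence its weight is even and positive. If the weight is $2$, then $\del x_j=1_v-1_w$ for two vertices in the same component, and this dipole has energy $|x_j|^2=1$. The same argument applies to $G^*$.
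\end{proof}

\begin{cor}\label{c: four}
At least $n-m$ of the charges $\del x_j$ are unit dipoles. If neither $G$ nor $G^*$ carries a unit dipole, then $|E|=2n=2m$, and each $\del x_j$ takes the value $+1$ twice, the value $-1$ twice, and the value $0$ elsewhere.
\end{cor}

\begin{proof}
If exactly $d$ of the $x_j$ have weight $2$, then $2(n+m) \geq 2d+4(n-d)$, so $d \geq n-m$.

Now suppose that there are no unit dipoles. The $|E|$ vectors $x_j$ and $y_j$ have total weight $4|E|$, and each has weight at least $4$. Therefore, each has weight exactly $4$, and $4n=2|E|=4m$. An integer-valued function of weight $4$ that sums to zero takes the stated form.
\end{proof}

\subsection{Pairing the edges.}

\begin{prop}\label{p: pairing}
Suppose that neither $G$ nor $G^*$ carries a unit dipole, and that $G$ carries no unit claw. Then, for a suitable orientation of the edges, there is an involution $\tau$ of $E$ such that
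\begin{enumerate}
\item $e$ and $\tau e$ have no endpoint in common, for every $e \in E$; and
\item the induced isometry of $\Z^E$ exchanges $C$ and $F$.
\end{enumerate}
\end{prop}

\begin{proof}
For distinct vertices $v$ and $w$, equation \eqref{e: gram} gives
\[ \sum_{j=1}^n \del x_j(v) \, \del x_j(w)=-\mu(v,w). \]
By Corollary \ref{c: four}, each term is $0$ or $\pm 1$, so at least $\mu(v,w)$ of the terms equal $-1$. We can therefore choose a map $\omega \colon E \to \{1,\dots,n\}$ with two properties:
\begin{itemize}
\item $\del x_{\omega(e)}$ takes the values $+1$ and $-1$ on the two endpoints of $e$; and
\item distinct parallel edges have distinct images under $\omega$.
\end{itemize}

Suppose that two distinct edges in $\omega^{-1}(j)$ share an endpoint $v$. Their other endpoints $w$ and $w'$ are distinct, and $\del x_j(w)=\del x_j(w')=-\del x_j(v)$. The fourth vertex in the support of $\del x_j$ lies in the same component as these three, since $\del x_j$ sums to zero there. Thus, $\del x_j$ is a unit claw, contrary to hypothesis.

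It follows that the edges in $\omega^{-1}(j)$ are pairwise disjoint. Their endpoints lie in a set of four vertices, so there are at most two of them. As $|E|=2n$, there are exactly two for every $j$. Let $\tau$ be the involution that exchanges the two edges in each fiber of $\omega$. Property (1) holds.

Orient each edge $e$ toward the endpoint at which $\del x_{\omega(e)}$ equals $+1$, and let $\rho_j \in \Z^E$ denote the sum of the two edges in $\omega^{-1}(j)$. Then $\del \rho_j=\del x_j$, so $(\rho_j)_C=x_j$. Consequently, $\la x_j,\rho_i \ra=\la x_j,x_i \ra$, which is $1$ if $i=j$ and $0$ otherwise. On the other hand, $\la x_j,\rho_i \ra$ is the coefficient of $x_j+\tau x_j$ on either edge of $\omega^{-1}(i)$. Hence $x_j+\tau x_j=\rho_j$, and so
\[ \tau x_j=\rho_j-(\rho_j)_C \in F \otimes \R. \]
The $x_j$ span $C \otimes \R$ and $n=m$, so $\tau$ carries $C \otimes \R$ onto $F \otimes \R$. It preserves $\Z^E$, in which $C$ and $F$ are primitive, so (2) follows.
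\end{proof}

\section{Producing the symmetry}\label{s: symmetry}

In this section, let $\tau$ be an involution with the two properties listed in Proposition \ref{p: pairing}, and let $D_i$ denote the diagram whose black Tait graph is $G_i$.

\begin{lem}\label{l: components}
There is an involution $\pi$ of $\{1,\dots,k\}$ such that $\tau$ carries the edges of $G_i$ to those of $G_{\pi(i)}$. Furthermore, $D_{\pi(i)}$ is a mutant of the mirror of $D_i$.
\end{lem}

\begin{proof}
Any two edges of $G_i^*$ lie on a common cycle, because this graph is connected and has no loop or cut vertex. Equivalently, any two edges of $G_i$ lie in a common bond. Since $\tau$ carries $C$ to $F$ and permutes $E$, it carries bonds to cycles. Hence it carries the edges of $G_i$ into a single component $G_{\pi(i)}$. As $\tau$ is an involution, the first assertion follows.

Now $\tau$ restricts to an isometry $C(G_i) \cong F(G_{\pi(i)})$. The first of these is the lattice of the mirror of $D_i$, and the second is that of $D_{\pi(i)}$. The second assertion follows from Theorem \ref{t: mutation}.
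\end{proof}

When $\pi(i)=i$, the involution $\tau$ need not respect the given planar embedding of $G_i$. We construct one that it does respect, in the manner of Mac Lane's planarity criterion \cite{maclane}.

\begin{prop}\label{p: antipodal}
If $\pi(i)=i$, then $D_i$ is a mutant of an antipodal diagram.
\end{prop}

\begin{proof}
Write $H=G_i$, with vertex set $V(H)$ and edge set $E(H)$. The lattices $C(H)$ and $F(H)$ have the same rank, so $|E(H)|=2(|V(H)|-1)$.

\smallskip
\noindent (I) {\em The embedding.} For each vertex $v$, the graph $H-v$ is connected, so the edges at $v$ form a bond. Hence $\tau(\delta v)$ is a flow with coefficients $0,\pm 1$ that is supported on a cycle. Attach an oriented disk $\Delta_v$ to $H$ along this oriented cycle, one for each $v$, and call the resulting complex $S$. By construction,
\begin{equation}\label{e: incidence}
e \subset \del \Delta_v \iff v \text{ is an endpoint of } \tau e.
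\end{equation}
Thus, each edge lies in exactly two disks, which induce opposite orientations on it. In addition,
\[ \chi(S)=|V(H)|-|E(H)|+|V(H)|=2. \]

The link of each vertex in $S$ is a non-empty union of circles. Replacing the vertex by one copy for each circle produces a closed, oriented surface $\widehat S$ with $\chi(\widehat S) \geq 2$, and equality holds only if $\widehat S=S$. By \eqref{e: incidence}, the disks $\Delta_v$ and $\Delta_w$ share an edge whenever $v$ and $w$ are adjacent, so $\widehat S$ is connected. It follows that $S=\widehat S$ is a sphere. We have embedded $H$ in it with faces $\Delta_v$.

\smallskip
\noindent (II) {\em The involution.} The cell structure on $S$ is regular, so the simplices of its barycentric subdivision are the chains in its poset of cells. By \eqref{e: incidence}, the assignments
\[ v \longleftrightarrow \Delta_v, \qquad e \longleftrightarrow \tau e \]
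reverse the vertex-edge and edge-face incidences, and these generate the partial order. They therefore induce a simplicial involution $\iota$ of the subdivision.

We claim that $\iota$ is free. A fixed point would lie in the interior of an invariant simplex. This simplex cannot involve an edge $e$, since it would then involve the distinct edge $\tau e$ too. The only remaining possibility is a chain $v \in \del \Delta_v$. In that case, $v$ is an endpoint of some edge $e \subset \del \Delta_v$. By \eqref{e: incidence}, it is also an endpoint of $\tau e$, which contradicts Proposition \ref{p: pairing}(1).

\smallskip
\noindent (III) {\em The diagram.} In each triangle of the subdivision, join the corner that represents an edge of $H$ to the midpoint of the opposite side. These segments form the medial graph of $H \subset S$. It is invariant under $\iota$, which exchanges the complementary regions containing vertices of $H$ with those containing centers of faces. Color the former black and the latter white.

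A free involution of the sphere is conjugate to the antipodal map. Thus, the alternating diagram with this projection and coloring is antipodal. Its black Tait graph is isomorphic to $H$, so it is a mutant of $D_i$ by Theorem \ref{t: mutation}.
\end{proof}

\section{Examples}\label{s: examples}

Resonance forces the linking form to have an isotropic element, which gives a first supply of nonresonant diagrams.

\begin{prop}\label{p: anisotropic}
Let $D$ be a prime alternating diagram of $L$. If no non-zero element of $H_1(\Sigma(L);\Z)$ has self-linking zero, then $D$ is not resonant.
\end{prop}

\begin{proof}
Up to sign, the linking form is the discriminant form on $C^*/C$, and also the one on $F^*/F$. A unit dipole or claw on $G$ gives an element $x \in C^*$ with $|x|^2=1$, whose class has self-linking zero. If $x$ lay in $C$, then it would be a single edge up to sign, and this edge would be a bridge. Hence the class of $x$ is non-zero. The same argument applies to $G^*$.
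\end{proof}

The covers in Proposition \ref{p: anisotropic} do not bound rational balls individually. We now show that infinitely many nonresonant links have covers that do. It follows as well that alternative (3) cannot be dropped from Theorem \ref{t: trichotomy}.

Place a vertex $h$ at the north pole of the sphere. For $j \in \Z/3$, place vertices $u_j$ and $w_j$ at longitude $2\pi j/3$ and at colatitudes $2\pi/5$ and $4\pi/5$, respectively. Join them by six {\em radial} edges $hu_j$ and $u_jw_j$ along meridians, and by six {\em ring} edges $u_ju_{j+1}$ and $w_jw_{j+1}$ along parallels. The radial edges form a spanning tree $T$. The antipodal image of this graph is its planar dual, so we obtain an antipodal diagram. The antipodal map pairs its crossings as follows:
\[ hu_j \longleftrightarrow w_{j+1}w_{j+2}, \qquad u_jw_j \longleftrightarrow u_{j+1}u_{j+2}. \]

Fix distinct primes $\kappa_t>9$, one for each $t \in T$. Given a positive integer $\lambda$, set $p_t=\lambda \kappa_t$. Replace $t$ by $p_t$ parallel edges, and replace its partner by a path $P_t$ of $p_t$ edges. Call the resulting graph $G_\lambda$. This operation replaces antipodal crossings by antipodal twist regions, so the associated diagram $D_\lambda$ is again prime and antipodal.

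\begin{prop}\label{p: example}
For all sufficiently large $\lambda$, the diagram $D_\lambda$ is not resonant.
\end{prop}

\begin{proof}
As $G_\lambda$ is isomorphic to its dual, it suffices to consider $G_\lambda$. Suppose that it carries a unit dipole or claw, and write this charge as $\del z$ with $z \in \Z^E$. Then
\[ 1=|z_C|^2=\min \{ |z-f|^2 : f \in F \otimes \R \}. \]

Orient each path coherently, so that every flow is constant along it. If $z$ has coefficients $z_1,\dots,z_p$ along a path, then that path contributes at least
\[ \frac1p \sum_{i<j}(z_i-z_j)^2 \]
to $|z-f|^2$. This quantity is at least $(p-1)/p$ unless the $z_i$ are all equal. It is at least $2(p-2)/p$ unless they become equal upon changing at most one of them by $\pm 1$. Since each $p_t>9$, it follows that after adding an integer flow to $z$, we may write
\[ z=\epsilon e+\sum_{t \in T} c_t \, t, \qquad \epsilon \in \{0,\pm 1\}. \]
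Here $e$ is an edge of some path $P_s$, and $t$ stands for a chosen edge in its parallel class. The absolute values of $\del(z-\epsilon e)$ sum to at most $6$, so $|c_t| \leq 3$.

Let $f_t$ denote the value of a real flow $f$ along $P_t$. These six values can be chosen freely, and they determine the total flow $\ell_t(f)$ through each parallel class as a linear function that is independent of $\lambda$. It is optimal to spread $z-f$ evenly over each parallel class. Thus, we must minimize
\[ \epsilon^2-2\epsilon f_s+\sum_t p_tf_t^2+\sum_t \frac{(c_t-\ell_t(f))^2}{p_t}. \]
Comparison with the choice $f_s=\epsilon/p_s$ and $f_t=0$ for $t \ne s$ shows that each $f_t$ is $O(1/\lambda)$ at the minimum. Hence
\[ 1=\epsilon^2+\frac1\lambda \Big( \sum_t \frac{c_t^2}{\kappa_t}-\frac{\epsilon^2}{\kappa_s} \Big)+O(\lambda^{-2}). \]
There are finitely many choices of $\epsilon$, $s$, and $(c_t)$, and the error is uniform over them. For large $\lambda$, it follows that $\epsilon=\pm 1$ and $\sum_t c_t^2/\kappa_t=1/\kappa_s$. Clearing denominators shows that $\kappa_t$ divides $c_t^2$ for $t \ne s$. Therefore, $c_t=0$ for $t \ne s$, and $c_s=\pm 1$.

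We conclude that $z=\pm e \pm s$ with $e \subset P_s$. By inspection, the endpoints of $s$ neither lie on $P_s$ nor are adjacent to a vertex of $P_s$ in $G_\lambda$. Thus, $\del z$ is neither a dipole nor a claw, a contradiction.
\end{proof}

\section{Proofs of the main results}\label{s: proofs}

\begin{proof}[Proof of Theorem \ref{t: trichotomy}]
By Proposition \ref{p: both}, the results of Section \ref{s: count} apply to $G$. They apply equally with the roles of $G$ and $G^*$ exchanged.

Suppose that (1) and (2) both fail. The mirror of an antipodal diagram is antipodal, so after mirroring if necessary, we may assume that $G$ carries no unit claw. Proposition \ref{p: pairing} supplies an involution $\tau$, and Proposition \ref{p: antipodal} with $k=1$ gives (3).

The graphs $G$ and $G^*$ have $n+1$ and $m+1$ vertices. The last assertion therefore follows from Corollary \ref{c: four}, since orthogonal vectors $x_j$ give dipoles on distinct pairs of vertices.
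\end{proof}

\begin{proof}[Proof of Theorem \ref{t: sums}]
The implication (1)$\implies$(2) is \cite[Theorem 1]{go}, and (2)$\implies$(3) is Proposition \ref{p: both}.

Assume (3). Proposition \ref{p: pairing} applies to the disjoint union of the black Tait graphs of the $D_i$. Lemma \ref{l: components} and Proposition \ref{p: antipodal} then give (4).

Finally, assume (4), and let $Y_i$ denote the branched double cover of the link presented by $D_i$, so that $\Sigma(L)=Y_1 \# \cdots \# Y_k$. If $\pi(i) \ne i$, then $Y_{\pi(i)} \cong -Y_i$, and $Y_i \# Y_{\pi(i)}$ bounds the rational ball $(Y_i-\mathring B^3) \times [0,1]$. If $\pi(i)=i$, then $Y_i$ bounds a rational ball by Theorem \ref{t: mutation} and Proposition \ref{p: ball}. The boundary connected sum of these balls establishes (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c: group}]
Mutation preserves the branched double cover, mirroring reverses its orientation, and the discarded links have covers that bound. Hence the classes $[\Sigma(L)]$, $L \in \mathcal N$, generate the subgroup in question. If $L$ is a mutant of its mirror, then $2[\Sigma(L)]=0$.

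Suppose that $\sum_i c_i[\Sigma(L_i)]=0$ for distinct links $L_i \in \mathcal N$ and non-zero integers $c_i$. List $|c_i|$ copies of a nonresonant diagram of $L_i$, mirrored if $c_i<0$, and apply Theorem \ref{t: sums}. By the definition of $\mathcal N$, the involution $\pi$ has no fixed points, and it can only pair two copies of the same diagram. Therefore, each $c_i$ is even and each $L_i$ is a mutant of its mirror. Thus, every relation is a consequence of those already noted.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c: concordance}]
The branched double cover of the $4$-ball along a slice disk is a rational homology ball, so $K \mapsto [\Sigma(K)]$ defines a homomorphism from the concordance group to $\Theta^3_\Q$.

If $K$ is nonresonant and slice, then by Theorem \ref{t: sums} it has a mutant $K'$ with an antipodal diagram. By Lemma \ref{l: invariant}, we may assume that $\alpha$ acts freely on the knot $K'$. It therefore preserves the orientation of $K'$, so $K'$ is strongly positive amphichiral.

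Lemma \ref{l: invariant} also shows that a link with an antipodal diagram is isotopic to its mirror. Thus, under the hypotheses of the second assertion, we can choose $\mathcal N$ to contain the given family. By Corollary \ref{c: group}, its image in $\Theta^3_\Q$ is linearly independent, and hence so is the family itself.
\end{proof}

\end{document}
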